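# Proportional Allocation is at Least 5/8 Efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bayesian PoA of Proportional Allocation (Kelly's mechanism) with independent concave valuations lies in $[0.625,\,0.724]$. Thus neither of the best known bounds $[0.5,\,0.75]$ is tight. With private budgets, we narrow the interval $[0.3596,\,0.5]$ to $[0.488,\,0.494]$.

## 1 Introduction

In 1997, Kelly [K97] proposed a way to share a divisible resource, such as the bandwidth of a link. Each bidder names an amount of money, pays it, and receives a share proportional to it. The rule has since become the standard model of network resource allocation. With linear valuations, it is also Tullock's lottery contest [T80].

A bidder who holds a large share raises the unit price by bidding more, so she bids too little. The following example shows the resulting loss.

**Example 1.1** ([JT04]). Alice values a share $x$ at $4x$ and bids $1$. She faces a crowd of many identical bidders who bid $1$ in total. In the limit of a large crowd, this is an equilibrium when each crowd member values a share at $2x$. Alice gets half of the resource, so the welfare is $3$ while the optimum is $4$.

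Johari and Tsitsiklis [JT04] proved that this ratio $3/4$ is the worst possible for pure equilibria under complete information. We study the Bayesian setting, in which valuations are private.

Each bidder $i\in[n]$ independently draws a type $t_i=(v_i,c_i)$. The valuation $v_i:[0,1]\to\mathbb R_{\ge0}$ is continuous, concave and nondecreasing. It is *linear* if $v_i(x)=\sigma x$ for some slope $\sigma$. The budget is $c_i\in[0,\infty]$, and "without budgets" means $c_i\equiv\infty$. Bidder $i$ pays her bid $b_i\in[0,c_i]$ and receives the share $b_i/(b_i+S_i)$, where $S_i=\sum_{j\ne i}b_j$ is her *competing bid*. If all bids are zero, the resource is split in an arbitrary fixed way.

**Definition 1.2** (Equilibria). Strategies $b_i=b_i(t_i)$ form a *Bayesian Nash Equilibrium* if, for every $i$ and almost every $t_i$, the bid $b_i(t_i)$ maximizes $\mathbb E[v_i(z/(z+S_i))]-z$ over $z\in[0,c_i]$.

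Private information creates a new loss.

**Example 1.3.** Let Alice have slope $4$ with probability $2/3$ and slope $0$ otherwise. She bids $1$ and $0$, respectively. The crowd still bids $1$ in total, but the resource is now sometimes cheap, so this is an equilibrium when the crowd's slope is only $3/2$. The welfare is $7/3$ and the optimum is $19/6$. The ratio is $14/19<3/4$.

An *allocation rule* $\mathbf x$ maps type profiles to nonnegative shares with sum at most $1$. Following [DP14, CV16], its liquid welfare is
$$
\mathsf{Wel}(\mathbf x)=\sum_i\mathbb E\Big[\min\big\{\mathbb E[v_i(x_i)\mid t_i],\ c_i\big\}\Big].
$$
Without budgets, this is the usual expected social welfare.

**Definition 1.4** (Price of Anarchy). Let $\mathsf{OPT}=\sup_{\mathbf x}\mathsf{Wel}(\mathbf x)$, and let $\mathsf{EQ}$ be the welfare of the allocation rule induced by an equilibrium. The $\mathsf{PoA}$ is the infimum of $\mathsf{EQ}/\mathsf{OPT}$ over all instances with $0<\mathsf{OPT}<\infty$ and all their equilibria.

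Mixed strategies are covered by appending a bidder's private coins to her type. This cannot raise $\mathsf{EQ}$ or lower $\mathsf{OPT}$.

Without budgets, Syrgkanis and Tardos [ST13] proved $\mathsf{PoA}\ge2-\sqrt3\approx0.268$. Caragiannis and Voudouris [CV16] raised this to $1/2$ and showed that their smoothness-type inequality cannot give more. They posed the tight bound as an open problem and asked whether it is $3/4$. Their example of ratio $0.7154$ concerns the larger class of coarse correlated Bayesian equilibria. Christodoulou, Sgouritsa and Tang [CST16] showed that $1/2$ is tight for subadditive valuations over several resources.

With budgets, [CV16] placed the $\mathsf{PoA}$ in $[0.3596,\,0.5]$, and [CST16] obtained about $0.382$ for coarse correlated equilibria. For pure equilibria under complete information the answer is $1/2$ [CV21]. Recent work has studied alternative mechanisms [CFS26]. To our knowledge, the Bayesian gaps for Kelly's mechanism have remained open.

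We show that, in both models, neither known bound is the answer.

**Theorem 1.5** (Without budgets). *For concave valuations, $5/8\le\mathsf{PoA}\le 0.724$. For linear valuations, $1-1/e\le\mathsf{PoA}\le0.724$.*

**Theorem 1.6** (With budgets). *For concave valuations and private budgets, $0.488\le\mathsf{PoA}\le0.494$.*

Theorem 1.5 breaks the $1/2$ barrier and answers the $3/4$ question in the negative. Theorem 1.6 determines the budgeted $\mathsf{PoA}$ to two decimal places and separates it from its complete-information value. We do not obtain the exact constant in either model.

### 1.1 Technical overview

Our approach adapts the one that Jin and Lu [JL22] developed for the first-price auction. They describe an equilibrium by its independent bid distributions and recover the values through *bid-to-value mappings*. They then reduce the worst case to a one-dimensional problem with the help of a *pseudo bidder*, a limit of many low-impact bidders (see also [AHNPY19]).

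**From bids to values (Section 2).** In the first-price auction a bidder competes with a maximum, whose distribution factorizes. Here she competes with a sum, and her share is random. Still, the first-order condition ties her marginal values to the law of the competing bid. It yields one inequality that involves only the mean competing bid.

**Certificates (Section 3).** We charge a fraction of each type's optimal value to three sources: her utility, the competing bid, and *her own bid*. A bidder does not compete with herself. So if she places a large charge on the revenue, she can also use a large part of her own payment. This is what removes the obstacle of [CV16].

**The pseudo bidder (Section 4).** It remains to bound the total charge on the revenue. By independence, only a few bidders can expect a large share in the optimum. We show that the total charge is at most that of a single pseudo bidder.

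**The bounds (Sections 5 and 6).** The lower bounds then follow from three explicit integrals. For the upper bounds, we choose the bids first and read off the valuations.

**Comparison with previous techniques.** From [CV16] we take the idea of aiming at a type's expected optimal share, and the case distinction for budgets. Replacing a valuation by its tangent goes back to [JT04], where shares are deterministic. Hoy, Taggart and Wang [HTW18] used independence to go beyond smoothness in the first-price auction. Lemma 4.1 starts from Border's inequality [B91]. The factor $1-p/2$ in Lemma 4.3 resembles attenuation in contention resolution [BGMS21]. All proofs below are self-contained.

## 2 Structural Results

This section studies a single type. Fix a valuation $v$ and a competing bid $S\ge0$ with finite mean $\mu$. Write
$$
U(z)=\mathbb E[v(z/(z+S))]-z .
$$
The function $U$ is concave on $(0,\infty)$. Whatever share is given when all bids are zero, $U(0)\le U(0^+)$. Hence $U$ is concave on $[0,\infty)$.

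For a bid $b$, let $u=U(b)$ be the utility and $w=u+b$ the expected value. We call $(v,S,b)$ a *response* if $b$ maximizes $U$ over $[0,\infty)$.

### 2.1 The forward direction: Bayesian Nash Equilibria

**Lemma 2.1** (Budget dichotomy). *At an equilibrium, the expected revenue is at most $\mathsf{EQ}$. Moreover, almost every type either has $w\ge c$ or plays a response.*

*Proof.* Bidding zero gives $u\ge v(0)\ge0$, so $b\le\min\{w,c\}$. Taking expectations and summing over bidders gives the first claim. If $w<c$, then $b<c$. So $b$ is a local, and therefore global, maximizer of the concave function $U$. ∎

**Lemma 2.2** (Marginal values). *For every response, there are random variables $X\in[0,1]$ and $d\in[0,\infty)$ such that:*

1. *$w=\mathbb E[v(X)]$, and $v(x)\le v(X)+d\,(x-X)$ for all $x\in[0,1]$.*
2. *$b=\mathbb E[d\,X(1-X)]$.*
3. *$\mathbb E[\sqrt d\,(1-X)]\le\sqrt\mu$.*
4. *If $v$ is linear, then $d$ equals its slope whenever $X<1$.*

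*Proof.* On $\{S=0\}$, put $X=1$ and $d=0$. On $\{S>0\}$, put $X=b/(b+S)$ and choose $d$ as follows.

**Case $b>0$.** For $z\ge b/2$, the slopes of the concave function $z\mapsto v(z/(z+S))$ lie in $[0,\,2v(1)/b]$. So we may take one-sided derivatives under the expectation. Optimality of $b$ gives
$$
\mathbb E\Big[v'_+(X)\tfrac{S}{(b+S)^2};\,S>0\Big]\ \le\ 1\ \le\ \mathbb E\Big[v'_-(X)\tfrac{S}{(b+S)^2};\,S>0\Big].
$$
Let $d$ be a fixed convex combination of $v'_+(X)$ and $v'_-(X)$ for which this expectation equals $1$. Item 2 follows because $X(1-X)=bS/(b+S)^2$.

**Case $b=0$.** Optimality forces $w=U(0^+)=\mathbb E[v(X)]$. By monotone convergence, it also forces $\mathbb E[v'_+(0)/S;\,S>0]\le1$. Put $d=v'_+(0)$, which is finite if $\Pr[S>0]>0$. Item 2 reads $0=0$.

In both cases $d$ is a supergradient of $v$ at $X$, and Items 1 and 4 hold. Also $1-X=S/(b+S)$ on $\{S>0\}$. By Cauchy–Schwarz,
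$$
\mathbb E[\sqrt d\,(1-X)]^2\ \le\ \mathbb E\Big[\tfrac{d\,S}{(b+S)^2};\,S>0\Big]\cdot\mathbb E[S]\ \le\ \mu .
$$
This is Item 3. ∎

### 2.2 The inverse direction: Bid-to-value mappings

For linear valuations, every bid can be rationalized.

**Lemma 2.3** (Reconstruction). *Suppose $S$ is bounded away from $0$, and define the bid-to-value mapping*
$$
\varphi(b)=\Big(\mathbb E\big[S/(b+S)^2\big]\Big)^{-1}.
$$
*Then every $b\ge0$ is an optimal bid for the linear valuation of slope $\varphi(b)$.*

*Proof.* For this valuation, $U$ is concave and $U'(b)=0$. ∎

## 3 Certificates for Individual Types

Fix a target ratio $\alpha\in(0,1)$ and a class of valuations, either concave or linear. Section 3.1 reduces the $\mathsf{PoA}$ problem to inequalities about a single response. Section 3.2 supplies these inequalities.

### 3.1 Reformulating the Price of Anarchy problem

**Definition 3.1** (Certificates). A pair $(\theta,\beta)\in[0,1]\times[0,\infty)$ *certifies* a share $x\in[0,1]$ if every response with a valuation in the class satisfies
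$$
u+\theta\,b+\beta\,\mu\ \ge\ \alpha\,v(x).
$$

The pairs that certify $x$ form a convex set, which is closed under increasing either coordinate. Since $u\ge v(0)$, every pair certifies $x=0$.

For an allocation rule $\mathbf x$, let $\omega_i=\mathbb E[x_i\mid t_i]$ be the *interim share* of bidder $i$.

**Lemma 3.2** (Reformulation). *Let $T=1$ without budgets and $T=1-\alpha$ with budgets. Fix an allocation rule $\mathbf x$. Suppose there are numbers $D_i\ge0$ and functions $\beta_i$ such that:*

1. *$\sum_iD_i\le T$.*
2. *The pair $(1-T+D_i,\ \beta_i(x))$ certifies $x$, for every $i$ and every $x\in[0,1]$.*
3. *$\mathbb E[\beta_i(\omega_i)]\le D_i$ for every $i$.*

*Then every equilibrium satisfies $\mathsf{EQ}\ge\alpha\,\mathsf{Wel}(\mathbf x)$.*

*Proof.* Let $r_i=\mathbb E[b_i]$ and $R=\sum_ir_i$, which is finite by Lemma 2.1. By independence, every type of bidder $i$ faces the same competing bid distribution, with mean $R-r_i$. We claim that almost every type satisfies
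$$
\min\{w_i,c_i\}\ \ge\ \alpha\min\{v_i(\omega_i),c_i\}+(T-D_i)\,b_i-\beta_i(\omega_i)\,(R-r_i).\tag{1}
$$
If $w_i<c_i$, the type plays a response. Then (1) follows from Item 2 and $w_i=u_i+b_i$. If $w_i\ge c_i$, we are in the model with budgets. Then the left-hand side is $c_i\ge\alpha c_i+Tb_i$, which again implies (1).

By Jensen's inequality, $v_i(\omega_i)\ge\mathbb E[v_i(x_i)\mid t_i]$. Taking expectations in (1) and summing over $i$ gives
$$
\mathsf{EQ}-\alpha\,\mathsf{Wel}(\mathbf x)\ \ge\ \sum_i\big[(T-D_i)r_i-D_i(R-r_i)\big]\ =\ \Big(T-\sum_iD_i\Big)R\ \ge\ 0 .\qquad∎
$$

### 3.2 From lines to certificates

Certificates come from lines that lie below a parabola.

**Lemma 3.3** (Lines). *Let $x\in(0,1]$, $\theta\in[0,1]$, $\lambda=1-\theta$, $\beta>0$, $m\ge0$ and $A\in\mathbb R$. Suppose that*
$$
A-mY\le(1-Y)(1-\lambda Y)\quad\text{for all }Y\in[0,1],\qquad\text{and}\qquad A-\frac{m^2}{4\beta}\ge\alpha x .
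$$
*Suppose also that $A\le x$, or that the valuations are linear. Then $(\theta,\beta)$ certifies $x$.*

*Proof.* Take $X$ and $d$ from Lemma 2.2. Put
$$
Y=1-X,\qquad \sigma=v(x)/x,\qquad Z=v(X)-\lambda\,d\,XY .
$$
Then $\mathbb E[Z]=w-\lambda b=u+\theta b$. We claim that, pointwise,
$$
Z\ \ge\ \sigma A-m\sqrt{\sigma d}\;Y.\tag{2}
$$

**Case $d\ge\sigma$.** The supergradient inequality at $0$ gives $v(X)\ge dX$. Hence
$$
Z\ \ge\ d\,(1-Y)(1-\lambda Y)\ \ge\ \sigma(1-Y)(1-\lambda Y)\ \ge\ \sigma A-m\sigma Y .
$$
Now use $\sigma\le\sqrt{\sigma d}$.

**Case $d<\sigma$ and $A\le x$.** The supergradient inequality at $x$ gives $v(X)\ge(\sigma-d)x+dX$. Hence
$$
Z\ \ge\ (\sigma-d)A+d\,(A-mY)\ =\ \sigma A-m\,d\,Y .
$$
Now use $d\le\sqrt{\sigma d}$.

**Case $d<\sigma$ and $v$ linear.** Here $X=1$, so $Z=\sigma$. The hypothesis at $Y=0$ gives $A\le1$, and (2) follows.

Finally, take expectations in (2). By Item 3 of Lemma 2.2 and the AM–GM inequality,
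$$
u+\theta b\ \ge\ \sigma A-m\sqrt{\sigma\mu}\ \ge\ \sigma\Big(A-\frac{m^2}{4\beta}\Big)-\beta\mu\ \ge\ \alpha\,v(x)-\beta\mu .\qquad∎
$$

The tangent to the parabola at $Y_0\in[0,1]$ has
$$
A=1-\lambda Y_0^2,\qquad m=1+\lambda-2\lambda Y_0\ge0 .\tag{3}
$$
It lies below the parabola, since the difference is $\lambda(Y-Y_0)^2$.

**Lemma 3.4** (Tangent certificates). *Let $\theta\in[0,1]$ and $a=\alpha x$. The pair*
$$
\Big(\theta,\ \ a+\frac{(a-\theta/2)_+^2}{1-a}\Big)
$$
*certifies $x$ in each of the following cases:*

1. *The valuations are linear.*
2. *The valuations are concave and $\alpha\le1/2$.*
3. *The valuations are concave, $\theta=0$, and $x\ge(2\alpha-1)/\alpha^2$.*

*Proof.* Assume $x>0$. By upward closure, we may also assume $\theta\le2a$. Let $\beta$ be the second coordinate. Direct expansion gives $\lambda+\beta=(1-\theta/2)^2/(1-a)$.

Take the tangent (3) at $Y_0=(1-a)/(1-\theta/2)\in[0,1]$. Then $1+\lambda=2(\lambda+\beta)Y_0$, so $m=2\beta Y_0$. Therefore
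$$
A-\frac{m^2}{4\beta}=1-(\lambda+\beta)Y_0^2=a .
$$
By Lemma 3.3, this proves Item 1. For the other two items we must check $A\le x$.

For Item 2, note that $2a\le1$ and that $(1-\theta)/(1-\theta/2)^2=1-\big(\tfrac{\theta}{2-\theta}\big)^2$ decreases in $\theta$. Comparing with $\theta=2a$ gives $\lambda Y_0^2\ge1-2a$. Hence $A\le2a\le x$.

For Item 3, we have $A=\alpha x(2-\alpha x)$. This is at most $x$ when $x\ge(2\alpha-1)/\alpha^2$. ∎

Small shares of concave valuations need lines through the point $(0,x)$.

**Lemma 3.5** (Small-share certificates). *For concave valuations, both of the following pairs certify $x$:*
$$
\Big(0,\ \frac{x}{(1-\alpha)(1+\sqrt{1-x})^2}\Big)\qquad\text{and}\qquad\Big(x,\ \frac{x}{4(1-\alpha)}\Big).
$$

*Proof.* Assume $x>0$. For the first pair, take (3) with $\lambda=1$ and $Y_0=\sqrt{1-x}$. Then $A=x$ and $m=2x/(1+\sqrt{1-x})$.

For the second pair, take $A=m=x$. This line is admissible because $1-\lambda Y\ge1-\lambda=x$.

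In both cases $m^2/(4\beta)=(1-\alpha)x$, so Lemma 3.3 applies. ∎

## 4 Towards the Pseudo Bidder

This section bounds the total charge in Lemma 3.2. Fix an allocation rule $\mathbf x$. Let $y_i:(0,1)\to[0,1]$ be the nondecreasing quantile function of $\omega_i$.

### 4.1 The pseudo bidder

Consider $k$ identical bidders, of whom the one with the highest quantile receives everything. If a type with interim share $\omega$ is charged $\Psi(\omega)$, the total charge is $k\int_0^1\Psi(q^{k-1})\,dq$. As $k\to\infty$, this tends to $\int_0^1\Psi(z)\,dz/z$, the charge of a pseudo bidder.

The next lemma gives each real bidder a portion of this integral.

**Lemma 4.1** (Pseudo bidder). *Let $\Psi:[0,1]\to\mathbb R$ be convex, nondecreasing and Lipschitz, with $\Psi(0)=0$. Then*
$$
\sum_i\int_0^1\Psi\big(q\,y_i(q)\big)\,\frac{dq}{q}\ \le\ \int_0^1\Psi(z)\,\frac{dz}{z}.
$$

*Proof.* Such a $\Psi$ is a nonnegative mixture of the functions $(z-\tau)_+$ with $\tau\in[0,1)$. So it suffices to treat these. For $\tau=0$, the claim is $\sum_i\mathbb E[\omega_i]\le1$.

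Let $\tau>0$. Since $q\,y_i(q)$ is nondecreasing, the function $y_i(q)-\tau/q$ is positive exactly on an upper interval. Let $q_i\in[\tau,1]$ be its left endpoint.

Using independent tie-breaking, write $\omega_i=y_i(Q_i)$ with $Q_1,\dots,Q_n$ independent and uniform. Put $z=\prod_iq_i$. Then
$$
\sum_i\int_{q_i}^1y_i(q)\,dq\ =\ \mathbb E\Big[\sum_ix_i\,\mathbf 1\{Q_i>q_i\}\Big]\ \le\ \Pr[\exists i:\ Q_i>q_i]\ =\ 1-z .
$$
Hence the left-hand side of the lemma is at most $1-z+\tau\ln z$. This expression is maximized at $z=\tau$, where it equals $\int_\tau^1(1-\tau/s)\,ds$. ∎

### 4.2 From real bidders to the pseudo bidder

A real bidder has interim share $y(q)$, whereas Lemma 4.1 pays only for $q\,y(q)$. The next two lemmas show that her own payment covers the difference. In both, $y:(0,1)\to[0,1]$ is nondecreasing.

**Lemma 4.2** (Without budgets). *Let $h:[0,1]\to(0,\infty)$ be nonincreasing and $1$-Lipschitz. Put $D=\int_0^1\frac{y(q)}{h(q\,y(q))}\,dq$. Then*
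$$
\int_0^1\max\Big\{\frac{y(q)}{h(0)},\ \Big(1-\frac D2\Big)\frac{y(q)}{h(y(q))}\Big\}\,dq\ \le\ D .
$$

*Proof.* Put $f=y/h(y)$ and $g=y/h(qy)$. Both are nonnegative and nondecreasing in $q$, and $\int_0^1g=D$. By the Lipschitz condition,
$$
f-g\ =\ \frac{y\,\big(h(qy)-h(y)\big)}{h(y)\,h(qy)}\ \le\ (1-q)\,f\,g .
$$

Let $I$ be the set of $q$ with $(1-D/2)\,h(0)>h(y(q))$. It is an upper interval, possibly empty. Outside $I$, the integrand of the lemma is $y/h(0)\le g$. On $I$, it is $(1-D/2)f$.

Monotonicity of $f$ and $g$ gives
$$
\begin{aligned}
\int_I(f-g)\ &\le\ \iint_{q<q',\ q,q'\in I}f(q)\,g(q)\,dq\,dq'\\
&\le\ \iint_{q<q',\ q,q'\in I}\frac{f(q)g(q')+f(q')g(q)}2\,dq\,dq'\\
&=\ \frac12\int_If\int_Ig\ \le\ \frac D2\int_If .
\end{aligned}
$$
Thus $\int_I(1-D/2)f\le\int_Ig$. Adding the two regions proves the lemma. ∎

**Lemma 4.3** (With budgets). *Let $\bar y=\int_0^1y(q)\,dq$. Then*
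$$
\int_0^1\Big(y(q)-\frac{1+\bar y}2\Big)_+^2\,dq\ \le\ \int_0^1\Big(q\,y(q)-\frac12\Big)_+^2\,\frac{dq}q .
$$

*Proof.* We show that, for every $\tau>0$,
$$
\int_0^1\big(y-\bar y/2-\tau\big)_+\,dq\ \le\ \int_0^1\big(y-\tau/q\big)_+\,dq .\tag{4}
$$
Integrating (4) against $2\,d\tau$ over $\tau\ge1/2$ then gives the lemma.

The left integrand is positive on an upper interval of some length $p$. Put $L=\int_{1-p}^1y\le\bar y$. The left-hand side of (4) equals $L-p(\bar y/2+\tau)$, which is at most $(1-p/2)L-\tau p$.

Now put $q_1=1-p(1-p/2)$, and note that $q_1\ge e^{-p}$. Since $y$ is nondecreasing, $\int_{q_1}^1y\ge(1-p/2)L$. So the right-hand side of (4) is at least
$$
\int_{q_1}^1(y-\tau/q)\,dq\ \ge\ (1-p/2)L+\tau\ln q_1\ \ge\ (1-p/2)L-\tau p .\qquad∎
$$

## 5 Lower Bound Analysis

We now verify the hypotheses of Lemma 3.2 for an arbitrary allocation rule.

### 5.1 Without budgets

For linear valuations, let $\alpha=1-1/e$ and $h(x)=1/\alpha-x$. For concave valuations, let $\alpha=5/8$ and
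$$
h(x)=\begin{cases}\frac38\big(1+\sqrt{1-x}\big)^2,&0\le x\le16/25,\\[3pt] \frac85-x,&16/25\le x\le1 .\end{cases}
$$

**Lemma 5.1** (Charges). *In both settings:*

1. *The function $h$ is positive, concave, nonincreasing and $1$-Lipschitz.*
2. *$\int_0^1dx/h(x)\le1$.*
3. *For all $\theta,x\in[0,1]$, the pair $\big(\theta,\ \max\{x/h(0),\ (1-\theta/2)\,x/h(x)\}\big)$ certifies $x$.*

*Proof.* **Linear valuations.** Item 1 is clear. The integral in Item 2 is $-\ln(1-\alpha)=1$.

For Item 3, apply Item 1 of Lemma 3.4. If $\theta\ge2a$, it gives $\beta=a=x/h(0)$. Otherwise $(a-\theta/2)^2\le a(a-\theta/2)$, so
$$
\beta\ \le\ (1-\theta/2)\,\frac a{1-a}\ =\ (1-\theta/2)\,\frac x{h(x)} .
$$

**Concave valuations.** Put $s=\sqrt{1-x}$. On the first piece, $h'(x)=-\frac38(1+1/s)$. This decreases from $-3/4$ at $x=0$ to $-1$ at $x=16/25$, where both pieces equal $24/25$. This proves Item 1.

For Item 2,
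$$
\int_0^1\frac{dx}{h(x)}=\frac{16}3\int_{3/5}^1\frac{s\,ds}{(1+s)^2}+\ln\frac85=\frac{16}3\Big(\ln\frac54-\frac18\Big)+\ln\frac85<0.9935 .
$$

For Item 3, we use two certificates for $x$:

- The pair $(0,\,x/h(x))$. For $x\le16/25$ this is Lemma 3.5. For $x\ge16/25=(2\alpha-1)/\alpha^2$ it is Item 3 of Lemma 3.4.
- The pair $(x,\,x/h(0))$, by Lemma 3.5 and $h(0)=3/2$.

If $\theta\ge x$, the second pair suffices. If $\theta<x$, a convex combination of the two gives the certificate
$$
\Big(\theta,\ \frac{x-\theta}{h(x)}+\frac{\theta}{h(0)}\Big).
$$
By concavity, $h(x)\le h(0)+xh'(0)=h(0)(1-x/2)$. So the second coordinate is at most $(1-\theta/2)\,x/h(x)$. ∎

*Proof of the lower bounds in Theorem 1.5.* Let $\Psi(z)=z/h(z)$. Since $h$ is positive, concave and nonincreasing, $1/h$ is convex and nondecreasing. Hence $\Psi$ satisfies the hypotheses of Lemma 4.1. Define
$$
D_i=\int_0^1\Psi\big(q\,y_i(q)\big)\frac{dq}q,\qquad \beta_i(x)=\max\Big\{\frac x{h(0)},\ \Big(1-\frac{D_i}2\Big)\frac x{h(x)}\Big\}.
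$$

We check the hypotheses of Lemma 3.2 with $T=1$. Lemma 4.1 and Item 2 of Lemma 5.1 give $\sum_iD_i\le1$. Item 3 of Lemma 5.1 shows that $(D_i,\beta_i(x))$ certifies $x$. Lemma 4.2 gives $\mathbb E[\beta_i(\omega_i)]\le D_i$.

Therefore $\mathsf{EQ}\ge\alpha\,\mathsf{Wel}(\mathbf x)$ for every allocation rule $\mathbf x$. ∎

### 5.2 With budgets

*Proof of the lower bound in Theorem 1.6.* Let $\alpha=0.488$, $T=1-\alpha$ and $K=\alpha^2/(1-\alpha)=0.465125$. Let $\bar y_i=\mathbb E[\omega_i]$. Define
$$
\Psi(z)=\alpha z+K\Big(z-\frac12\Big)_+^2,\qquad D_i=\int_0^1\Psi\big(q\,y_i(q)\big)\frac{dq}q,\qquad\beta_i(x)=\alpha x+K\Big(x-\frac{1+\bar y_i}2\Big)_+^2 .
$$
We check the three hypotheses of Lemma 3.2.

**Item 1.** By Lemma 4.1,
$$
\sum_iD_i\ \le\ \alpha+K\int_{1/2}^1\frac{(z-1/2)^2}{z}\,dz\ =\ \alpha+K\Big(\frac{\ln2}4-\frac18\Big)\ <\ 0.5105\ <\ T .
$$

**Item 2.** Let $\theta=1-T+D_i=\alpha+D_i$, which is at most $1$ by Item 1. Since $D_i\ge\alpha\bar y_i$, we have $\theta\ge\alpha(1+\bar y_i)$. With $a=\alpha x\le\alpha$, this gives
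$$
a+\frac{(a-\theta/2)_+^2}{1-a}\ \le\ \beta_i(x).
$$
Since $\alpha\le1/2$, Item 2 of Lemma 3.4 shows that $(\theta,\beta_i(x))$ certifies $x$.

**Item 3.** The linear terms of $\mathbb E[\beta_i(\omega_i)]$ and of $D_i$ both equal $\alpha\bar y_i$. Lemma 4.3 compares the quadratic terms.

Therefore $\mathsf{EQ}\ge0.488\cdot\mathsf{Wel}(\mathbf x)$ for every allocation rule $\mathbf x$. ∎

## 6 Upper Bound Analysis

We specify each instance by its bid distributions and recover the valuations from Lemma 2.3. All valuations in this section are linear.

### 6.1 Without budgets

The instance adds a medium bidder to the structure of Example 1.3.

**Example 6.1.** There are $N+2$ independent bidders, where $N\ge2$.

- Bidder $H$ bids $3/2$ with probability $1/2$, and $0$ otherwise.
- Bidder $M$ bids $1/2$ with probability $3/4$, and $0$ otherwise.
- Each of $N$ crowd members always bids $1/N$.

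A type that bids $0$ has slope $0$. A type of bidder $i$ that bids $b>0$ has slope $\varphi_i(b)$, where $\varphi_i$ is the bid-to-value mapping for $S_i$.

**Lemma 6.2** (Price of Anarchy). *Example 6.1 is an equilibrium. As $N\to\infty$, its ratio $\mathsf{EQ}/\mathsf{OPT}$ tends to $5337/7372<0.724$.*

*Proof.* Every competing bid is at least $1/2$, so Lemma 2.3 gives the equilibrium property.

Bidder $H$ faces the competing bids $1$ and $3/2$ with probabilities $1/4$ and $3/4$. When active, she has slope $200/33$ and expected share $21/40$.

Bidder $M$ faces the competing bids $1$ and $5/2$ with equal probabilities. When active, she has slope $36/13$ and expected share $1/4$.

The total bid equals $1,\frac32,\frac52,3$ with probabilities $\frac18,\frac38,\frac18,\frac38$. Its expected reciprocal, which is the crowd's expected share, is $11/20$. The crowd's slope therefore tends to $20/11$. Hence
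$$
\mathsf{EQ}\to\frac{35}{22}+\frac{27}{52}+1=\frac{1779}{572},\qquad
\mathsf{OPT}\to\frac12\cdot\frac{200}{33}+\frac38\cdot\frac{36}{13}+\frac18\cdot\frac{20}{11}=\frac{1843}{429}.
$$
The ratio of these limits is $5337/7372$. ∎

This completes the proof of Theorem 1.5.

### 6.2 With budgets

**Example 6.3.** There are three bidders, and only the first has a finite budget.

- Bidder 1 has slope $\Lambda\ge18$ and budget $1$. She bids $1$.
- With probability $2/5$, bidder 2 has slope $36/25$ and bids $1/5$. Otherwise she has slope $0$ and bids $0$.
- Bidder 3 has slope $15/14$ and bids $0$.

**Lemma 6.4** (Price of Anarchy). *Example 6.3 is an equilibrium. As $\Lambda\to\infty$, its ratio $\mathsf{EQ}/\mathsf{OPT}$ is at most $1918/3883+o(1)$, and $1918/3883<0.494$.*

*Proof.* We have $\varphi_2(1/5)=36/25$ and $\varphi_3(0)=\big(\frac35+\frac25\cdot\frac56\big)^{-1}=15/14$. So bidders 2 and 3 bid optimally by Lemma 2.3. The utility of bidder 1 is concave, with derivative $\Lambda/18-1\ge0$ at the bid $1$. So spending her whole budget is optimal.

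The expected value of bidder 1 exceeds her budget. Thus
$$
\mathsf{EQ}=1+\frac25\cdot\frac{36}{25}\cdot\frac16=\frac{1918}{1750}.
$$

Now give bidder 1 the share $1/\Lambda$. Give the rest to bidder 2 when she is active, and to bidder 3 otherwise. This shows
$$
\mathsf{OPT}\ \ge\ 1+\Big(1-\frac1\Lambda\Big)\Big(\frac{72}{125}+\frac9{14}\Big)\ \to\ \frac{3883}{1750}.\qquad∎
$$

This completes the proof of Theorem 1.6.
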